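\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Dloc}{\mathfrak{D}_{\mathrm{loc}}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Domination and Feller's boundary problem for nonlinear Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a large class of nonlinear Dirichlet forms without killing, local or not, we determine all nonlinear Markov semigroups which solve the associated evolution equation in the interior. They are exactly the Markov semigroups which dominate the Dirichlet semigroup, and they correspond bijectively to the maximal monotone, completely accretive relations between trace and normal derivative. The semigroups need not be gradient flows, and neither finite energy nor any regularity of the boundary is assumed. The theorem covers the \(p(x)\)-Laplacian on every open set, regional fractional \(p\)-Laplacians and \(p\)-Laplacians on infinite graphs. We also prove a nonlinear version of Wentzell's formula.
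\end{abstract}

\section{Introduction}

Arendt and Warma \cite{AW} asked which semigroups lie between the Dirichlet and the Neumann heat semigroup. For semigroups given by local, regular, symmetric forms their answer was: those with Robin boundary conditions. Akhlil \cite{Ak} removed the locality assumption, and \cite{ACD,KLSSW} contain versions for abstract bilinear forms. Nonlinear counterparts are due to Chill and Warma \cite{CW} for the \(p\)-Laplacian and to Chill and Claus \cite{CC} for local, nonlinear Dirichlet forms. In both articles the unknown semigroup has to be a gradient flow, its energy has to be local, and it has to be dominated by the Neumann semigroup. Oblique derivatives, diffusion along the boundary and even periodic boundary conditions are thereby excluded.

Behind these results stands an older problem: \emph{find all boundary conditions under which a diffusion equation generates a Markov semigroup.} Feller \cite{Fe} solved it on an interval, and Wentzell \cite{We} found the form of such conditions on smooth domains. For linear, symmetric semigroups the answer goes back to Fukushima \cite{Fu} and Silverstein \cite{Si}: the form of the semigroup is the Neumann form plus a Markovian form on the boundary. See \cite{CF} for the general theory, \cite{Po14} for elliptic operators and \cite{KLSS} for graphs. For nonlinear semigroups we know only of sufficient conditions. The closest result is that of Posilicano \cite{Po15}, who constructs nonlinear Markov semigroups from the linear Laplacian and convex functionals on the boundary.

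In this article we solve the problem for nonlinear equations and nonlinear semigroups. As a model case, let \(\Omega\subseteq\R^d\) be any open set and \(1<p<\infty\). Let \(\D=\{u\in L^2(\Omega):\nabla u\in L^p(\Omega)\}\), let \(\D_0\) be the closure of the test functions, and let \(\gamma:\D\to\T=\D/\D_0\) be the quotient map. Consider a strongly continuous semigroup \(S\) on \(L^2(\Omega)\) which fixes \(0\), preserves order and is contractive in \(L^1\) and \(L^\infty\). By our main result, Theorem~\ref{main}, the following are equivalent:
\begin{enumerate}
\item[(i)] \(S\) dominates the semigroup of the Dirichlet \(p\)-Laplacian.
\item[(ii)] The orbits of \(S\) solve \(\partial_tu=\Delta_pu\) in \(\Omega\).
\item[(iii)] \(S\) is generated by \(\Delta_p\) with the boundary condition
\[
|\nabla u|^{p-2}\partial_\nu u+B(\gamma u)\ni0,
\]
where \(B\subseteq\T\times\T^*\) is maximal monotone and completely accretive, and \(0\in B0\).
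\end{enumerate}
The relation \(B\) is unique, and every such relation occurs. In particular, all functions in the domain of the generator have finite energy up to the boundary, and the boundary condition cannot involve interior values. We prove this for abstract nonlinear Dirichlet forms under the assumptions (H1) to (H3) below. They require differentiability, which rules out the total variation flow, and the absence of killing, without which the statement is false (Example~\ref{sharp}).

The linear theory rests on kernels, the Beurling--Deny formula or Kre\u{\i}n's formula, while \cite{CW,CC} study the difference of two energies. None of these is available for \(S\). We work instead with a Kato inequality for its resolvents, and we use domination at every constant level to compare these resolvents pointwise with the Dirichlet resolvents.

Section~2 collects the background, Section~3 introduces the trace space, and Section~4 contains the Kato inequality. In Section~5 we prove the main theorem. Its corollaries are a nonlinear Fukushima--Silverstein theorem, a criterion for Markov uniqueness, and an answer to the question of Arendt and Warma for all Markov semigroups. In Section~6 we show that all boundary conditions are limits of nonlocal Robin conditions when traces are square integrable, and we find the form of those given by differential operators. Examples follow in Section~7.

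\section{Preliminaries}

Let \((X,m)\) be a \(\sigma\)-finite measure space, and let \((\cdot,\cdot)\) be the inner product of the real space \(L^2=L^2(X,m)\). Pointwise statements hold almost everywhere. We write \(\Theta\) for the set of nondecreasing, \(1\)-Lipschitz functions \(\theta:\R\to\R\) with \(\theta(0)=0\).

\begin{defn}
An order preserving map \(M:L^2\to L^2\) is a \underline{Markov map} if \(M0=0\) and \(\|Mu-Mv\|_q\le\|u-v\|_q\) for \(q=1,\infty\). A \underline{Markov semigroup} is a strongly continuous semigroup of Markov maps.

A convex functional \(\G\) with values in \([0,\infty]\) is \underline{Markovian} if \(\G(0)=0\) and
\begin{equation}\label{markov}
\G(u-\theta(u-v))+\G(v+\theta(u-v))\le\G(u)+\G(v)
\end{equation}
for all \(u,v\) and all \(\theta\in\Theta\). A \underline{Dirichlet form} is a lower semicontinuous, Markovian functional on \(L^2\) with dense effective domain. It is \underline{symmetric} if it is even.

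A relation \(A\) is \underline{completely accretive} if \(\langle f-g,\theta(u-v)\rangle\ge0\) for all \((u,f),(v,g)\in A\) and all \(\theta\in\Theta\).
\end{defn}

Up to the normalisation \(\G(0)=0\), these are the Dirichlet forms of Cipriani and Grillo \cite{CG}; see \cite[Theorem 1]{Pu}. We use the following known facts.

\begin{enumerate}
\item[(F1)] A map \(M\) with \(M0=0\) is a Markov map if and only if \(\int(Mu-Mv-k)^+\le\int(u-v-k)^+\) for all \(u,v\) and \(k>0\). Hence Markov maps are contractions in \(L^2\), and \(u\le v+k\) implies \(Mu\le Mv+k\). The criterion holds if
\[
(Mu-Mv,\theta(Mu-Mv))\le(u-v,\theta(Mu-Mv))
\]
for all \(u,v,\theta\), and thus for the resolvents of completely accretive, maximal monotone operators \(A\) with \(0\in A0\). See \cite{BC}.

\item[(F2)] The equation \(u'+Au\ni0\) sets up a bijection between densely defined, maximal monotone operators \(A\) on a Hilbert space and strongly continuous contraction semigroups \(S\). We say that \(A\) generates \(S\). A proper, convex, lower semicontinuous functional is nonincreasing under all \(S_t\) if and only if it is so under all resolvents \(J_\lambda=(I+\lambda A)^{-1}\). See \cite[Th\'eor\`emes 3.1, 4.1, 4.4]{Br}. Applying this on product spaces, one may check the Markov property and order relations between semigroups on their resolvents.

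\item[(F3)] Let \(\G:L^2\to[0,\infty]\) be convex, lower semicontinuous and densely defined, with \(\G(0)=0\). Then \(\partial\G\) generates a Markov semigroup if and only if \(\G\) is a Dirichlet form \cite{BC,CG,Pu}.
\end{enumerate}

The Yosida approximation \(A_\lambda=(I-J_\lambda)/\lambda\) satisfies \(\|A_\lambda u\|_2\le\|f\|_2\) and \(A_\lambda(u+\lambda f)=f\) for \((u,f)\in A\). The subgradient of a Markovian functional is completely accretive, as one sees by inserting the two subgradient inequalities into \eqref{markov}. For standard results on monotone operators and convex functions on Banach spaces we refer to \cite{Ba,Ph}.

We fix a symmetric Dirichlet form \(\E\), with semigroup \(T\), and put
\[
\E_*(u)=\|u\|_2^2+\E(u),\qquad \|u\|_\D=\inf\{\lambda>0:\E_*(u/\lambda)\le1\}.
\]
The Dirichlet space \(\D=\{u:\|u\|_\D<\infty\}\) is a Banach space \cite{Cl}, and \(\|u\|_2\le\|u\|_\D\le1+\E_*(u)\). Taking \(v=0\) in \eqref{markov} gives \(\E(\theta(u))\le\E(u)\), and after scaling \(\|\theta(u)\|_\D\le\|u\|_\D\). So all Lipschitz functions vanishing at \(0\) operate on \(\D\). In particular \(\D\) is a lattice and \(\D_b=\D\cap L^\infty\) is an algebra. Our first standing assumption is:

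\begin{enumerate}
\item[(H1)] \(\dom\E=\D\), the functional \(\E\) is Fr\'echet differentiable on \(\D\), and \(\E_*(u)/\|u\|_\D\to\infty\) as \(\|u\|_\D\to\infty\).
\end{enumerate}

For a differentiable functional \(\G\) we write \(\G(u;\varphi)=\langle\G'(u),\varphi\rangle\). Part (a) of the next lemma is \v{S}mulyan's classical argument.

\begin{lem}\label{yosida}
Let \(V\) be a closed subspace of \(\D\) and \(H\) its closure in \(L^2\). Let \(\G:H\to[0,\infty]\) be convex and lower semicontinuous, with \(\dom\G=V\), and Fr\'echet differentiable on \(V\). Let \(u,\varphi\in V\).
\begin{enumerate}
\item[(a)] If \(\ell_j\in V^*\), \(\delta_j\to0\) and \(\G(v)\ge\G(u)+\langle\ell_j,v-u\rangle-\delta_j\) for all \(v\in V\), then \(\ell_j\to\G'(u)\) in \(V^*\).
\item[(b)] If \(u^\lambda\in H\) and \(\|u^\lambda-u\|_2=O(\lambda)\), then \((\partial\G)_\lambda u^\lambda\to\G'(u)\) in \(V^*\) as \(\lambda\to0\).
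\item[(c)] \(|((\partial\G)_\lambda u,\varphi)|\le\G(u+\varphi)+\G(u-\varphi)\).
\end{enumerate}
\end{lem}

\begin{proof}
For every \(r>0\) the hypothesis of (a) gives
\[
r\|\ell_j-\G'(u)\|\le\delta_j+\sup_{\|y\|_\D\le r}\big(\G(u+y)-\G(u)-\G(u;y)\big),
\]
and the supremum is \(o(r)\). This proves (a). Now put \(f=(\partial\G)_\lambda u^\lambda\) and \(z=u^\lambda-\lambda f\), so that \(f\in\partial\G(z)\). For \(v\in V\),
\begin{align*}
\G(v)&\ge\G(z)+(f,v-u)+(f,u-u^\lambda)+\lambda\|f\|_2^2\\
&\ge\G(z)+(f,v-u)-\|u-u^\lambda\|_2^2/(4\lambda).
\end{align*}
Since \(z\to u\) in \(L^2\), we have \(\liminf\G(z)\ge\G(u)\), and (b) follows from (a). For (c), take \(u^\lambda=u\) and \(v=u\pm\varphi\).
\end{proof}

\begin{lem}\label{reflexive}
The space \(\D\) is reflexive and \(L^2\) is dense in \(\D^*\). A bounded sequence in \(\D\) which converges in \(L^2\) converges weakly in \(\D\). If \(\G\) is convex and lower semicontinuous on \(\D\) and \(\G\ge\varepsilon\E\) for some \(\varepsilon>0\), then its extension by \(\infty\) is lower semicontinuous on \(L^2\).
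\end{lem}

\begin{proof}
For every \(\ell\in\D^*\) the functional \(\E_*-\ell\) is bounded below. By Ekeland's principle, the derivatives \(2u+\E'(u)\) are therefore dense in \(\D^*\). They lie in the closure of \(L^2\) by Lemma~\ref{yosida}(b). Thus \(L^2\) is dense in \(\D^*\), and the weak topologies of \(\D\) and \(L^2\) agree on the unit ball \(\{\E_*\le1\}\). This ball is weakly compact in \(L^2\), which gives the first three claims. The last one follows because \(\G\) is weakly lower semicontinuous on \(\D\), and a sequence which is bounded in \(L^2\) and on which \(\G\) is bounded is bounded in \(\D\).
\end{proof}

\section{The interior and the trace space}

Two more standing assumptions express that \(\E\) is a Neumann form. Its energy is carried by the interior and does not see constants, and its domain is as large as possible.

\begin{enumerate}
\item[(H2)] There are measurable sets \(K_n\), functions \(\psi_n\in\D\) with \(1_{K_n}\le\psi_n\le1_{K_{n+1}}\), and Markovian functionals \(\E_n,\Rem_n\) on \(\D\) such that \(\E=\E_n+\Rem_n\), \(\Rem_n\to0\) pointwise, and \(\E_n(u)=\E_n(v)\) whenever \(u-v\) is constant on \(K_n\).
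\end{enumerate}

One should think of \(\E_n\) as the energy inside the \(n\)-th set of an exhaustion by relatively compact sets. Let \(\Dloc\) be the space of all \(u\in L^2\cap L^\infty\) which agree on each \(K_n\) with an element of \(\D\). Then \(\E_n\) is defined on \(\Dloc\).

\begin{enumerate}
\item[(H3)] If \(u\in\Dloc\) and \(\sup_n\E_n(u)<\infty\), then \(u\in\D\).
\end{enumerate}

The functionals \(\E_n\) and \(\Rem_n\), and also their symmetric second differences, are nonnegative and bounded by those of \(\E\). Hence they are continuous and Fr\'echet differentiable on \(\D\). The number \(\E_n(u;y)\) depends only on the restrictions of \(u\) and \(y\) to \(K_n\), modulo constants. For \(u,y\in\D\) we have \(|\Rem_n(u;y)|\le\Rem_n(u+y)+\Rem_n(u-y)\to0\).

\begin{defn}
The set \(X_0=\bigcup_nK_n\) is the \underline{interior}. Let \(\D_c\) consist of the functions in \(\D_b\) which vanish outside some \(K_n\), and let \(\D_0\) be its closure in \(\D\). The \underline{trace space} is \(\T=\D/\D_0\), and the \underline{trace} is the quotient map \(\gamma:\D\to\T\). We identify \(\T^*\) with the annihilator of \(\D_0\) in \(\D^*\).
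\end{defn}

Usually \(X_0=X\). We allow \(X_0\ne X\) in order to include dynamic boundary conditions. Note that \(\Dloc\cdot\D_c\subseteq\D_c\). In particular, a function in \(\Dloc\) which vanishes outside some \(K_n\) belongs to \(\D_c\).

If \(u\in\D\), \(\varphi\in\D_c\) and \(\theta\in\Theta\), then \(\theta(u+\varphi)-\theta(u)\in\D_c\). By Lemma~\ref{reflexive} the same holds with \(\D_0\) in place of \(\D_c\). So \(\theta(\gamma u):=\gamma\theta(u)\) is well defined, and we may speak of Markovian functionals and completely accretive relations on \(\T\).

Let \(\E^0\) equal \(\E\) on \(\D_0\) and \(\infty\) elsewhere. Truncating elements of \(\D\) at \(\pm c\psi_n\) shows that \(\D_c\) is dense in \(L^2(X_0)\). By Lemma~\ref{reflexive}, \(\E^0\) is a symmetric Dirichlet form on \(L^2(X_0)\). We call its semigroup \(T^0\) the \underline{Dirichlet semigroup}, and we write \(J^0_\lambda\) and \(A^0_\lambda\) for its resolvents and Yosida approximations.

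Since \(\E\) may be nonlocal, some care is needed to define the equation in the interior.

\begin{lem}\label{comparison}
Let \(\G\) be \(\E\) or \(\Rem_n\), and let \(0\le\varphi\in\D\).
\begin{enumerate}
\item[(a)] If \(u,v\in\D\), \(k\ge0\) and \(u-v\le k\), with equality on \(\{\varphi>0\}\), then \(\G(u;\varphi)\ge\G(v;\varphi)\).
\item[(b)] Let \(\varphi\) vanish outside \(K_r\). If \(z,z_0\in\D\), \(|z-z_0|\le C\) and \(z-z_0\) is constant on \(K_{r+1}\), then
\[
|\G(z;\varphi)|\le\G(z_0+2C\psi_r+\varphi)+\G(z_0-2C\psi_r-\varphi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For \(t>0\), apply \eqref{markov} to \(u+t\varphi\) and \(v\) with \(\theta(s)=(s-k)^+\). This gives \(\G(u)+\G(v+t\varphi)\le\G(u+t\varphi)+\G(v)\), and (a) follows as \(t\to0\). For (b), let \(z-z_0=\kappa\) on \(K_{r+1}\), where \(|\kappa|\le C\), and put \(z_\pm=z_0\pm2C\psi_r\). Then \(z_+-z\le2C-\kappa\) and \(z-z_-\le2C+\kappa\), with equality on \(K_r\). By (a) and convexity,
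\[
-\G(z_--\varphi)\le\G(z_-;\varphi)\le\G(z;\varphi)\le\G(z_+;\varphi)\le\G(z_++\varphi).\qedhere
\]
\end{proof}

We say that a uniformly bounded sequence \((z_N)\) in \(\D\) \underline{approximates} \(u\in\Dloc\) if \(z_N-u\) is constant on \(K_N\) for each \(N\). Such sequences exist by truncation.

\begin{lem}\label{local}
For \(u\in\Dloc\) and \(\varphi\in\D_c\) the limit \(\E(u;\varphi):=\lim_n\E_n(u;\varphi)\) exists. It equals \(\lim_N\E(z_N;\varphi)\) whenever \((z_N)\) approximates \(u\).
\end{lem}

\begin{proof}
We may assume that \(\varphi\ge0\), and that \(\varphi\) vanishes outside \(K_r\). Lemma~\ref{comparison}(b), with \(z_0=z_{r+1}\), yields numbers \(\varepsilon_n\to0\) such that
\[
|\E(z_N;\varphi)-\E_n(u;\varphi)|=|\Rem_n(z_N;\varphi)|\le\varepsilon_n\qquad\text{for }N\ge\max\{n,r+1\}.
\]
So both sequences converge, and their limits agree.
\end{proof}

For \(u\in\D_b\) this is the earlier meaning of \(\E(u;\varphi)\). In general, \(\E(-u;\varphi)=-\E(u;\varphi)\).

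\begin{defn}
A \underline{Markovian boundary condition} is a maximal monotone, completely accretive relation \(B\subseteq\T\times\T^*\) such that \(0\in B0\) and \(\gamma^{-1}(\dom B)\) is dense in \(L^2\). For any relation \(B\subseteq\T\times\T^*\) we put
\[
A_B=\{(u,f)\in\D\times L^2: f-\E'(u)\in B(\gamma u)\}.
\]
\end{defn}

The density requirement is automatic if \(X_0=X\). The condition \(f-\E'(u)\in\T^*\) is the equation in the interior. By Green's formula, \(\E'(u)-f\) then plays the role of the normal derivative.

\begin{lem}\label{solve}
Let \(B\subseteq\T\times\T^*\) be maximal monotone with \(0\in B0\).
\begin{enumerate}
\item[(a)] For every \(h\in\D^*\) there is exactly one pair \((u,\xi)\) with \(\xi\in B(\gamma u)\) and \(u+\E'(u)+\xi=h\). In particular, \(A_B\) is maximal monotone.
\item[(b)] If \(h_j\to h\) in \(\D^*\), then the corresponding \(u_j\) converge to \(u\) in \(L^2\) and weakly in \(\D\), and \(\xi_j\to\xi\) in \(\D^*\).
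\item[(c)] If \(B\) is a Markovian boundary condition, then \(A_B\) generates a Markov semigroup.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The relation \(\tilde B=\{(u,\xi):\xi\in B(\gamma u)\}\) is invariant under adding elements of \(\D_0\) to \(u\). If \((v,\ell)\) is monotonically related to \(\tilde B\), it follows that \(\ell\in\T^*\), and then that \(\ell\in B(\gamma v)\). So \(\tilde B\) is maximal monotone in \(\D\times\D^*\). The same is true of \(I+\E'+\tilde B\), because \(I+\E'\) is monotone, continuous and everywhere defined. This sum is strictly monotone, and it is coercive since
\begin{equation}\label{coercive}
\langle u+\E'(u)+\xi,u\rangle\ge\E_*(u)\qquad\text{for }(u,\xi)\in\tilde B.
\end{equation}
As \(\D\) is reflexive, the equation has a unique solution.

(b) By \eqref{coercive} and (H1), \((u_j)\) is bounded in \(\D\). Put \(\delta_j=\langle\E'(u_j)-\E'(u),u_j-u\rangle\ge0\). Then
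\[
\|u_j-u\|_2^2+\delta_j\le\langle h_j-h,u_j-u\rangle\to0.
\]
Using convexity twice, we get \(\E(v)\ge\E(u)+\E(u_j;v-u)-\delta_j\) for all \(v\in\D\). Lemma~\ref{yosida}(a) gives \(\E'(u_j)\to\E'(u)\), and therefore \(\xi_j\to\xi\).

(c) Both \(\E'\) and \(B\) are completely accretive, hence so is \(A_B\). By (F1) and (F2) it remains to show that \(\dom A_B\) is dense. Let \(\zeta\in B(\gamma v)\) and \(v_\lambda=(I+\lambda A_B)^{-1}v\). Convexity and monotonicity give
\[
\lambda^{-1}\|v-v_\lambda\|_2^2\le\E(v)-\E(v_\lambda)+\langle\zeta,v-v_\lambda\rangle.
\]
The right-hand side is bounded above, by (H1) and \(\|v_\lambda\|_2\le\|v\|_2\). Thus \(v_\lambda\to v\) in \(L^2\).
\end{proof}

\section{A nonlinear Kato inequality}

In this section \(\theta\in\Theta\) vanishes on \((-\infty,0]\), and \(\varphi\in L^2\) satisfies \(0\le\varphi\le1\). Given \(u\) and \(v\), we put
\[
w=u-v,\qquad U_k=v+(w-k)^+\quad(k>0).
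\]
For a function \(\mathfrak a(\cdot\,;\cdot)\) of two variables we define
\[
\Gamma_{\mathfrak a}(u,v)=\mathfrak a(u;\varphi\theta(w))-\mathfrak a(v;\varphi\theta(w))-\int_0^\infty\theta'(k)\big[\mathfrak a(U_k;\varphi)-\mathfrak a(v;\varphi)\big]\dd k.
\]
For the \(p\)-Laplacian this is \(\int\varphi\,(|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v)\cdot\nabla\theta(w)\). It is our substitute for the truncated forms by which one proves the maximality of reflected bilinear forms, see \cite{Sch}.

\begin{lem}\label{kato}
Let \(M\) be a Markov map, \(Q=I-M\) and \(\mathfrak a(z;y)=(Qz,y)\). For all \(u,v\in L^2\) we have \(QU_k-Qv\le1_{\{w>k\}}(Qu-Qv)\) and
\[
0\le\Gamma_{\mathfrak a}(u,v)\le(Qu-Qv,\theta(w)).
\]
\end{lem}

\begin{proof}
Let \(\nu_k=1_{\{w>k\}}(Qu-Qv)-(QU_k-Qv)\). On \(\{w\le k\}\) we have \(\nu_k=MU_k-Mv\ge0\), since \(U_k\ge v\) on \(X\). On \(\{w>k\}\) we have \(\nu_k=k+MU_k-Mu\ge0\), since \(u\le U_k+k\) on \(X\). The function \(U_k-v\) is nonnegative and integrable, so \(L^1\)-contractivity gives \(\int(QU_k-Qv)\dd m\ge0\). Hence
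\[
0\le(\nu_k,\varphi)\le\int\nu_k\dd m\le\int_{\{w>k\}}(Qu-Qv)\dd m.
\]
Multiply by \(\theta'(k)\), integrate, and use \(\theta(w)=\int_0^\infty\theta'(k)1_{\{w>k\}}\dd k\).
\end{proof}

\begin{lem}\label{gamma}
Let \(u,v\in\Dloc\) and \(\varphi=\psi_n\). Then
\[
\Gamma_\E(u,v)\ge\E_n(u;\theta(w))-\E_n(v;\theta(w)).
\]
\end{lem}

\begin{proof}
Only \(k\le\|w\|_\infty\) contribute to the integrals. Assume first that \(u,v\in\D_b\). By \eqref{markov}, every Markovian \(\G\) satisfies
\begin{equation}\label{uniform}
\G(U_k+y)\le\G(u+y)+\G(v+y)\qquad(y\in\D,\ k>0).
\end{equation}
The functional \(\G=\Rem_n+\varepsilon\E\) is a Dirichlet form by Lemma~\ref{reflexive}. We apply Lemma~\ref{kato} to its resolvent, divide by \(\lambda\) and let \(\lambda\to0\). Lemma~\ref{yosida}(b) gives convergence for each \(k\), and Lemma~\ref{yosida}(c) together with \eqref{uniform} gives a uniform bound. Thus \(\Gamma_\G(u,v)\ge0\). The same argument applies to \(\E\), and it shows that all integrands are bounded and measurable. Letting \(\varepsilon\to0\), we obtain \(\Gamma_{\Rem_n}(u,v)\ge0\). Since \(\varphi=1\) on \(K_n\),
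\[
\Gamma_{\E_n}(u,v)=\E_n(u;\theta(w))-\E_n(v;\theta(w)).
\]
The claim follows by addition.

In general, choose uniformly bounded \(u_N,v_N\in\D\) which agree with \(u,v\) on \(K_N\), and form \(w_N\) and \(U_{k,N}\) from them. For \(N\ge n+2\) we have \(\varphi\theta(w_N)=\varphi\theta(w)\), and the right-hand side of the claim is the same for \((u_N,v_N)\) as for \((u,v)\). The numbers \(\E(U_{k,N};\varphi)\) are bounded uniformly in \(k\) and \(N\), by Lemma~\ref{comparison}(b) with \(z_0=U_{k,n+2}\) and by \eqref{uniform}. Lemma~\ref{local} and dominated convergence now give \(\Gamma_\E(u_N,v_N)\to\Gamma_\E(u,v)\).
\end{proof}

\section{Domination of the Dirichlet semigroup}

For a Markov semigroup \(S\) we put \(\check S_tu=-S_t(-u)\). This is again a Markov semigroup.

\begin{defn}
A Markov semigroup \(S\) \underline{dominates} \(T^0\) if
\[
|T^0_tv|\le S_t|v|\quad\text{and}\quad|T^0_tv|\le\check S_t|v|\qquad\text{for all }v\in L^2(X_0),\ t\ge0.
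\]
\end{defn}

This is the lower half of the sandwich condition in \cite{CC}. Since \(T^0\) is odd and order preserving, it says that \(0\le v\le u\) implies \(T^0_tv\le S_tu\) and \(T^0_tv\le\check S_tu\).

\begin{thm}\label{main}
Let \(\E\) be a symmetric Dirichlet form satisfying \textup{(H1)} to \textup{(H3)}, and let \(S\) be a Markov semigroup on \(L^2\), generated by \(A\). The following are equivalent:
\begin{enumerate}
\item[(i)] \(S\) dominates \(T^0\).
\item[(ii)] For every bounded \(u_0\in\dom A\) and almost every \(t>0\), the orbit \(u(t)=S_tu_0\) satisfies \(u(t)\in\Dloc\) and
\[
(u'(t),\varphi)+\E(u(t);\varphi)=0\qquad\text{for all }\varphi\in\D_c.
\]
\item[(iii)] \(A=A_B\) for a Markovian boundary condition \(B\).
\end{enumerate}
The map \(B\mapsto A_B\) is a bijection from the Markovian boundary conditions onto the generators of these semigroups. In particular \(\dom A\subseteq\D\), and
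\begin{equation}\label{key}
(f-g,\theta(u-v))\ge\E(u;\theta(u-v))-\E(v;\theta(u-v))
\end{equation}
for all \((u,f),(v,g)\in A\) and \(\theta\in\Theta\).
\end{thm}

The initial values in (ii) are the bounded ones with Lipschitz continuous orbit. Nothing is required there of the behaviour near the boundary.

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(iii)} \(\Rightarrow\) \textup{(ii)} \(\Rightarrow\) \textup{(i)}]
The first implication holds because \(u(t)\) is bounded and \(-u'(t)\in A_Bu(t)\) for almost every \(t\).

Assume (ii), and let \(u_0\in\dom A\) be bounded and nonnegative. Fix a time at which the equation holds, and write \(u=u(t)\ge0\). Let \(0\le v\in\D_c\) and \(y=(v-u)^+\in\D_c\). The functions \(z_N=u\wedge\|u\|_\infty\psi_N\) approximate \(u\). For large \(N\) we have \(u\wedge v\le z_N\), with equality on \(\{y>0\}\). By convexity and Lemmas~\ref{comparison}(a) and \ref{local},
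\[
\E(v)-\E(u\wedge v)\ge\E(u\wedge v;y)\ge\E(z_N;y)\to\E(u;y)=-(u',y).
\]
Therefore
\begin{equation}\label{super}
\E^0(u\wedge v)\le\E^0(v)+(u',(v-u)^+).
\end{equation}
This extends to all \(0\le v\in\D_0\). Indeed, choose \(v_j\in\D_c\) converging to \(v\) in \(\D\), apply \eqref{super} to \(v_j^+\), and use \(\E(v_j^+)\le\E(v_j)\) and the lower semicontinuity of \(\E^0\).

Now let \(v(t)=T^0_tv_0\), where \(v_0\in L^2(X_0)\) and \(0\le v_0\le u_0\). This orbit is locally Lipschitz on \((0,\infty)\) and \(-v'\in\partial\E^0(v)\). Hence \((v',(v-u)^+)\le\E^0(u\wedge v)-\E^0(v)\) for almost every \(t\). By \eqref{super}, \(\|(v-u)^+\|_2\) is nonincreasing, so \(v(t)\le u(t)\). For an arbitrary \(u_0\ge0\), approximate \(u_0\) by \(u_j=J_{1/j}(u_0\wedge j)\) and \(v_0\) by \(v_0\wedge u_j\). Finally, \(\check S\) satisfies (ii) as well, and (i) follows.
\end{proof}

The remaining implication takes three lemmas. In all of them \(S\) dominates \(T^0\), and \(A_b\) is the set of pairs \((u,f)\in A\) with \(u\) and \(f\) bounded. The starting point is a pointwise inequality. Let \(U\in L^2\) with \(|U|\le c\), and put
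\begin{equation}\label{lift}
\rho_N=2c\psi_N,\qquad V_N=(U+c)\wedge\rho_N\in L^2(X_0).
\end{equation}
Since \(0\le V_N\le U+c\), (F2) and (F1) give \(J^0_\lambda V_N\le J_\lambda V_N\le J_\lambda U+c\). Consequently
\begin{equation}\label{pointwise}
A_\lambda U\le A^0_\lambda V_N\qquad\text{on }\{V_N=U+c\}.
\end{equation}
This set contains both \(K_N\) and \(\{V_N<\rho_N\}\).

\begin{lem}\label{consistency}
Let \(U\in\Dloc\), and let \(U^\lambda\in L^2\), \(0<\lambda\le1\), be uniformly bounded with \(\|U^\lambda-U\|_2=O(\lambda)\). Then \((A_\lambda U^\lambda,\varphi)\to\E(U;\varphi)\) for every \(\varphi\in\D_c\).
\end{lem}

\begin{proof}
We may assume that \(\varphi\ge0\). With a common bound \(c\), form \(V_N\) from \(U\) and \(V_N^\lambda\) from \(U^\lambda\) as in \eqref{lift}. The functions \(V_N=(U+c\psi_{N+1})^+\wedge\rho_N\) lie in \(\D_c\) and approximate \(U\). If \(\varphi\) vanishes outside \(K_N\), then \eqref{pointwise} and Lemma~\ref{yosida}(b), applied to \(\E^0\), yield
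\[
\limsup_{\lambda\to0}\,(A_\lambda U^\lambda,\varphi)\le\lim_{\lambda\to0}(A^0_\lambda V_N^\lambda,\varphi)=\E(V_N;\varphi).
\]
By Lemma~\ref{local}, the right-hand side tends to \(\E(U;\varphi)\) as \(N\to\infty\). The same argument for \(\check S\) and \(-U\) bounds the lower limit.
\end{proof}

The next lemma corresponds to the ideal property in Ouhabaz's domination criterion \cite{Ou}.

\begin{lem}\label{interior}
If \((u,f)\in A_b\), then \(u\in\Dloc\) and \(\E(u;\varphi)=(f,\varphi)\) for all \(\varphi\in\D_c\).
\end{lem}

\begin{proof}
Form \(V=V_N\) and \(\rho=\rho_N\) from \(u\) as in \eqref{lift}. Since \(A^0_\lambda V\in\partial\E^0(J^0_\lambda V)\), we get from \eqref{pointwise} that
\[
\E(J^0_\lambda V)\le\E(\rho)-(A^0_\lambda V,\rho-V)\le\E(\rho)-(A_\lambda u,\rho-V)\le\E(\rho)+\|f\|_2\|\rho\|_2.
\]
Letting \(\lambda\to0\) shows that \(V\in\D\). On \(K_N\) we have \(u=V-c\psi_N\), so \(u\in\Dloc\). Now apply Lemma~\ref{consistency} to \(U^\lambda=u+\lambda f\).
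\end{proof}

\begin{lem}\label{energy}
If \((u,f),(v,g)\in A_b\), then \(u,v\in\D\) and \eqref{key} holds.
\end{lem}

\begin{proof}
Suppose first that \(\theta\) vanishes on \((-\infty,0]\), and let \(\varphi=\psi_n\). Form \(w,U_k\) from \(u,v\) as in Section~4, and \(w^\lambda,U_k^\lambda\) from \(u+\lambda f\), \(v+\lambda g\). Lemma~\ref{kato} for \(M=J_\lambda\) gives
\[
(f-g,\theta(w^\lambda))\ge(f-g,\varphi\theta(w^\lambda))-\int_0^\infty\theta'(k)\,(A_\lambda U_k^\lambda-g,\varphi)\dd k.
\]
For \(\lambda\le1\) the integrand vanishes outside a fixed bounded interval. By the same lemma it is at most \((|f-g|,\varphi)\). We may thus apply Fatou's lemma as \(\lambda\to0\). Lemmas~\ref{consistency} and \ref{interior} identify the limit, and Lemma~\ref{gamma} then gives
\begin{equation}\label{keyn}
(f-g,\theta(w))\ge\Gamma_\E(u,v)\ge\E_n(u;\theta(w))-\E_n(v;\theta(w)).
\end{equation}
Exchanging \(u\) and \(v\), we obtain the inequality between the outer terms when \(\theta\) vanishes on \([0,\infty)\). By addition it holds for all \(\theta\in\Theta\).

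Take \((v,g)=(0,0)\) and \(\theta(s)=s\). Then \(\E_n(u)\le\E_n(u;u)\le(f,u)\) for all \(n\), so \(u\in\D\) by (H3). Likewise \(v\in\D\) for a general pair \((v,g)\in A_b\), and \eqref{key} follows from \eqref{keyn} as \(n\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(i)} \(\Rightarrow\) \textup{(iii)} and bijectivity]
By Lemmas~\ref{interior} and \ref{energy},
\[
B_0=\{(\gamma u,f-\E'(u)):(u,f)\in A_b\}
\]
is a completely accretive subset of \(\T\times\T^*\), and it contains \((0,0)\). Let \(B\) be a maximal monotone extension of \(B_0\). Then \(A_b\subseteq A_B\), and \(A_B\) is maximal monotone by Lemma~\ref{solve}(a). For bounded \(h\in L^2\) we have \((J_1h,h-J_1h)\in A_b\). So the contractions \((I+A)^{-1}\) and \((I+A_B)^{-1}\) agree on a dense set, which means that \(A=A_B\). In particular, \(\gamma^{-1}(\dom B)\) is dense in \(L^2\).

Let \(\xi\in B(\gamma u)\). By Lemma~\ref{reflexive}, \(u+\E'(u)+\xi\) is a limit in \(\D^*\) of bounded functions in \(L^2\). Lemma~\ref{solve}(b) therefore provides \((u_j,f_j)\in A_b\) such that
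\begin{equation}\label{closure}
u_j\to u\text{ in }L^2\text{ and weakly in }\D,\qquad f_j-\E'(u_j)\to\xi\text{ in }\D^*.
\end{equation}
If \(\zeta\in B(\gamma v)\) is approximated in the same way, then \(\theta(u_j-v_j)\to\theta(u-v)\) weakly in \(\D\), by Lemma~\ref{reflexive}. Hence \(B\) inherits complete accretivity from \(B_0\). This proves (iii) and \eqref{key}.

Every maximal monotone \(B'\) with \(A_{B'}=A\) contains \(B_0\) and is closed under the limits in \eqref{closure}. So \(B\subseteq B'\), and \(B=B'\) by maximality. Finally, every Markovian boundary condition occurs, by Lemma~\ref{solve}(c).
\end{proof}

\begin{corollary}\label{unique}
Let \(X_0=X\). There is exactly one Markov semigroup satisfying \textup{(ii)} if and only if \(\D_0=\D\).
\end{corollary}

\begin{proof}
If \(\T=\{0\}\), there is only one boundary condition. Otherwise the Neumann condition \(\T\times\{0\}\) differs from the Dirichlet condition \(\{0\}\times\T^*\).
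\end{proof}

For gradient flows we obtain the nonlinear form of the theorem of Fukushima and Silverstein.

\begin{corollary}\label{gradient}
The Dirichlet forms \(\F\) whose semigroups dominate \(T^0\) are exactly the densely defined functionals
\[
\F(u)=\begin{cases}\E(u)+\Phi(\gamma u)&\text{if }u\in\D,\\ \infty&\text{otherwise,}\end{cases}
\]
where \(\Phi:\T\to[0,\infty]\) is lower semicontinuous and Markovian. The boundary condition is \(B=\partial\Phi\). In particular, \(\E\le\F\le\E^0\).
\end{corollary}

\begin{proof}
Let \(\Phi\ge0\) be convex and lower semicontinuous with \(\Phi(0)=0\). For \(\varepsilon>0\), the functional \(\F_\varepsilon=\varepsilon\E+\Phi\circ\gamma\) is lower semicontinuous on \(L^2\) by Lemma~\ref{reflexive}. Its subgradient consists of the pairs \((u,f)\) with \(f-\varepsilon\E'(u)\in\partial\Phi(\gamma u)\). If \(\Phi\) is Markovian and \(\F_1\) is densely defined, then \(\partial\Phi\) is a Markovian boundary condition, and the theorem gives one direction.

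Conversely, let \(\partial\F=A_B\). The solution map \(h\mapsto u\) of Lemma~\ref{solve} equals \((I+\partial\F)^{-1}\) on \(L^2\), so it is cyclically monotone there. By Lemma~\ref{solve}(b) it is cyclically monotone on \(\D^*\). Rockafellar's theorem gives \(I+\E'+\tilde B=\partial\Psi\) for a convex, lower semicontinuous \(\Psi\) on \(\D\) with \(\Psi(0)=0\).

Since \(\E\) is continuously differentiable, \(\tilde\Phi=\Psi-\frac12\|\cdot\|_2^2-\E\) is lower semicontinuous and has Clarke subdifferential \(\tilde B\). A lower semicontinuous function on a reflexive space whose Clarke subdifferential is monotone is convex \cite{CJT}. Thus \(\tilde\Phi\) is convex, and it is nonnegative because \(0\in B0\). It is the supremum of its supporting affine functions, whose slopes lie in \(\T^*\). Hence \(\tilde\Phi=\Phi\circ\gamma\) with \(\Phi\) convex and lower semicontinuous, \(\partial\Phi=B\) and \(\F=\F_1\). Each \(\partial\F_\varepsilon\) is completely accretive, so \(\F_\varepsilon\) satisfies \eqref{markov} by (F1) to (F3). Letting \(\varepsilon\to0\) shows that \(\Phi\) is Markovian.
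\end{proof}

We can now say what lies between the Dirichlet and the Neumann semigroup, without assuming locality or a gradient structure.

\begin{corollary}\label{between}
A Markov semigroup \(S\) dominates \(T^0\) and satisfies \(|S_tu|\le T_t|u|\) for all \(u\) and \(t\) if and only if it is given by a Markovian boundary condition \(B\) such that
\begin{equation}\label{absorbing}
\langle\xi,\varphi\rangle\ge0\qquad\text{whenever }\xi\in B(\gamma u),\ \varphi\in\D\text{ and }u\wedge0\le\varphi\le u\vee0.
\end{equation}
\end{corollary}

\begin{proof}
By the theorem we may assume that \(A=A_B\). Let \(J^\E_\lambda\) be the resolvent of \(\partial\E\). By (F2), the upper bound holds if and only if \(J_\lambda h\le J^\E_\lambda h^+\) for all \(h\) and \(\lambda\), and the same is true for \(\check S\). By symmetry it suffices to show that this resolvent inequality is equivalent to \eqref{absorbing} for \(0\le\varphi\le u^+\).

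Assume \eqref{absorbing}. Put \(u=J_\lambda h\), \(v=J^\E_\lambda h^+\ge0\) and \(y=(u-v)^+\le u^+\). Testing the two resolvent equations with \(y\) gives, for some \(\xi\in B(\gamma u)\),
\[
\|y\|_2^2+\lambda\big(\E(u;y)-\E(v;y)\big)+\lambda\langle\xi,y\rangle=(h-h^+,y)\le0.
\]
All three terms on the left are nonnegative, so \(y=0\).

Conversely, assume the resolvent inequality. Let \((u,f)\in A_b\), \(\xi=f-\E'(u)\) and \(0\le\varphi\le u^+\). Taking \(h=u+\lambda f\), we find
\[
(\partial\E)_\lambda(u+\lambda f)^+\le f\vee(-u/\lambda).
\]
Test with \(\varphi\) and let \(\lambda\to0\). Lemma~\ref{yosida}(b) gives \(\E(u^+;\varphi)\le(f,\varphi)\). We apply this to \(\varphi_n=(\varphi-\|\varphi\|_\infty\psi_n)^+\), which vanishes on \(K_n\) and has the same trace as \(\varphi\). This yields
\[
\langle\xi,\varphi\rangle=\langle\xi,\varphi_n\rangle\ge\Rem_n(u^+;\varphi_n)-\Rem_n(u;\varphi_n)\ge\Rem_n(u^+;\varphi)-\Rem_n(u;\varphi),
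\]
where the last step is Lemma~\ref{comparison}(a) with the test function \(\varphi-\varphi_n\). The right-hand side tends to \(0\). For an arbitrary \(\xi\in B(\gamma u)\), use \eqref{closure} and the test functions \(\varphi\wedge u_j^+\), which converge weakly to \(\varphi\).
\end{proof}

\section{Robin and Wentzell boundary conditions}

For the next theorem assume that \(X_0=X\), that \(L^2\) is separable, and that \(\T\) is continuously embedded in some \(L^2(\Sigma,\sigma)\), compatibly with the action of \(\Theta\). Let \(M\) be a Markov map on \(L^2(\Sigma,\sigma)\) and \(\lambda>0\). Then \(B=(I-M)/\lambda\) is continuous and everywhere defined, and it is completely accretive by Lemma~\ref{kato}. So it is a Markovian boundary condition, which we call a \underline{nonlocal Robin condition}.

\begin{thm}\label{robin}
Under these assumptions, a Markov semigroup \(S\) dominates \(T^0\) if and only if there are semigroups \(S^j\), given by nonlocal Robin conditions, such that \(S^j_tu\to S_tu\) in \(L^2\) for all \(u\) and \(t\).
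\end{thm}

\begin{proof}
Domination passes to limits. Conversely, let \(B\) be the boundary condition of \(S\), and let \(\varepsilon,\lambda>0\). For \(g\in L^2(\Sigma)\), Lemma~\ref{solve}(a), applied to \(\varepsilon^{-1}(B+\lambda^{-1}I)\), gives a unique \(z\in\D\) with
\[
\varepsilon(z+\E'(z))+\xi=\lambda^{-1}(g-\gamma z),\qquad\xi\in B(\gamma z).
\]
Put \(Mg=\gamma z\). Testing the difference of two such equations with \(\theta(z-\tilde z)\) shows, by (F1), that \(M\) is a Markov map.

Fix \(h\in L^2\). Let \((u_0,\xi_0)\) and \((u,\eta)\) be the solutions from Lemma~\ref{solve}(a) for \(B\) and for \((I-M)/\lambda\). Let \(z\) correspond to \(g=\gamma u\), so that
\[
\eta=\lambda^{-1}\gamma(u-z)=\varepsilon(z+\E'(z))+\xi.
\]
As \(\T\) is reflexive, \(L^2(\Sigma)\) is dense in \(\T^*\). Hence there is a constant \(C_\varepsilon\) with \(\langle\xi_0,y\rangle\le\varepsilon\|y\|_\D+C_\varepsilon\|\gamma y\|_{L^2(\Sigma)}\) for all \(y\in\D\). Monotonicity and convexity give
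\begin{align*}
\|u-u_0\|_2^2&\le-\langle\eta-\xi_0,z-u_0\rangle-\langle\eta,u-z\rangle+\langle\xi_0,u-z\rangle\\
&\le\varepsilon\big(\E_*(u_0)-\tfrac12\E_*(z)+\|z\|_\D+\|u\|_\D\big)+\lambda C_\varepsilon^2/4.
\end{align*}
By (H1) and \eqref{coercive}, the bracket is bounded above independently of \(\varepsilon\) and \(\lambda\). Take \(\varepsilon_j\to0\), and let \(\lambda_j\to0\) so fast that \(u\to u_0\) for all \(h\) in a countable dense set, and hence for all \(h\). The generators then converge to \(A_B\) in the resolvent sense, and the semigroups converge by \cite[Th\'eor\`eme 3.16]{Br}.
\end{proof}

Suppose that \(\Sigma\) is a manifold and that a Markovian boundary condition acts on smooth functions as a differential operator. The following nonlinear version of the local part of Wentzell's formula \cite{We} says what this operator must be. The tangential diffusion and the absorption may be nonlinear, but the oblique derivative is linear.

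\begin{thm}\label{wentzell}
Let \(\Sigma\) be a closed Riemannian manifold, and let \(Bu=F(x,u,\nabla u,\dots,\nabla^ru)\) with \(F\) smooth and \(B0=0\). Then \(B\) is completely accretive on \(C^\infty(\Sigma)\) if and only if
\[
Bu=-\dv b(x,\nabla u)+c(x)\cdot\nabla u+\beta(x,u),
\]
where \(b,c,\beta\) are smooth, \(b(x,\cdot)\) is monotone, \(b(x,0)=0\), \(\beta(x,0)=0\) and \(\partial_s\beta(x,s)\ge\max\{0,\dv c(x)\}\).
\end{thm}

\begin{proof}
Let \(j(s)=\int_0^s\theta\). Sufficiency follows from \(\int(c\cdot\nabla w)\theta(w)=-\int(\dv c)j(w)\) and \(0\le j(w)\le w\theta(w)\).

For necessity, let \(P\) be the linearisation of \(B\) at \(u\). Complete accretivity, used for \(u+tw\), \(u\) and \(t\theta(\cdot/t)\), gives \(\int(Pw)\theta(w)\ge0\) as \(t\to0\). Suppose that \(w\) has a positive maximum which is attained only at \(x_0\). Taking \(\theta(s)=(s-w(x_0)+\delta)^+\) and \(\delta\to0\), we get \(Pw(x_0)\ge0\). Let \(\rho\ge0\) be smooth, with a nondegenerate zero at \(x_0\) and no other zero. Replacing \(w\) by \(w+\varepsilon(1-\rho)\), we see that \(Pw(x_0)\ge0\) at every nonnegative maximum.

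If the \(2\)-jet of \(w\) vanishes at \(x_0\), this applies to \(t\chi w-\rho\), for every \(t\in\R\) and a suitable cut-off \(\chi\). So \(Pw(x_0)=0\). Hence \(F\) depends only on the \(2\)-jet of \(u\). The maximum principle also shows that \(F\) is nonincreasing in the Hessian and that \(\partial_sF=P1\ge0\), where \(s\) stands for the value of \(u\). For \(w>0\), the choice \(\theta(s)=s\wedge\min w\) gives \(\int Pw\ge0\). Thus \(e:=P^*1\ge0\).

We use local coordinates in which the volume is Lebesgue measure, and we write \(D_i\) for total derivatives. Then
\[
e=\partial_sF-D_i(\partial_{u_i}F)+D_iD_j(\partial_{u_{ij}}F)\ge0\qquad\text{on all jets.}
\]
This is affine in the fourth derivatives of \(u\), and so it is independent of them. Choosing \(u_{ijkl}=y_iy_jy_ky_l\), we see that \(F\) is affine along each direction \(y\otimes y\) in the Hessian variable. Its slope in such a direction is nonpositive and affine along every \(z\otimes z\), hence independent of the Hessian. It follows that \(F=-a^{ij}u_{ij}+g\), where \(a\ge0\) and \(g\) depend on \(x\), \(s\) and \(\xi=\nabla u\). Since \(\partial_sF\ge0\), the matrix \(a\) does not depend on \(s\).

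The third derivatives of \(u\) now cancel in \(e\), which is a polynomial of degree at most two in the Hessian \(H\). With \(a^{ij}_{kl}=\partial_{\xi_k}\partial_{\xi_l}a^{ij}\), its quadratic part is
\[
a^{ij}_{kl}\,(H_{ij}H_{kl}-H_{ik}H_{jl}),
\]
and this must be nonnegative. For \(H=y\otimes y+t\,z\otimes z\) it equals \(t\,W_{ikjl}\,y_iz_ky_jz_l\), where
\[
W_{ikjl}=a^{ij}_{kl}+a^{kl}_{ij}-a^{il}_{kj}-a^{kj}_{il}.
\]
So \(W\), which has the symmetries of a curvature tensor, has vanishing sectional curvatures. Thus \(W=0\). This is Saint-Venant's compatibility condition, and it means that \(a\) is the symmetric part of \(\nabla_\xi b\) for some vector field \(b(x,\xi)\). The field is unique if we require that \(b(x,0)=0\) and that \(\nabla_\xi b(x,0)\) is symmetric. It is then smooth and globally defined, and it is monotone because \(a\ge0\).

The operator \(Bu+\dv b(x,\nabla u)=g_1(x,u,\nabla u)\) has order at most one, and it has the same \(e\) and the same derivative in \(s\). As \(e\ge0\), the function \(g_1\) is affine in \(\xi\), say \(g_1=c(x,s)\cdot\xi+\beta(x,s)\). From \(\partial_sg_1\ge0\) we get \(\partial_sc=0\) and \(\partial_s\beta\ge0\). Finally \(e=\partial_s\beta-\dv c\), and \(\beta(x,0)=0\) because \(B0=0\).
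\end{proof}

\section{Applications}

In the first two examples \(\E_*(tu)\ge t^q\E_*(u)\) for all \(t\ge1\) and some \(q>1\). This gives the growth condition in (H1).

\begin{exmp}\label{plap}
Let \(X=\Omega\subseteq\R^d\) be open, let \(p\) be measurable with \(1<\inf p\le\sup p<\infty\), and let
\[
\E(u)=\int_\Omega\frac{|\nabla u|^{p(x)}}{p(x)}\dd x
\]
on its maximal domain. This integral is continuously differentiable as a function of \(\nabla u\in L^{p(\cdot)}\), so (H1) holds. Exhaust \(\Omega\) by open sets \(K_n\Subset K_{n+1}\), take smooth \(\psi_n\), and let \(\E_n\) be the integral over \(K_n\). The chain rule and the convexity of the integrand show that \(\E_n\) and \(\Rem_n\) are Markovian. The rest of (H2), and (H3), follow by monotone convergence. Theorem~\ref{main} thus describes all Markov semigroups which solve \(\partial_tu=\Delta_{p(x)}u\) in \(\Omega\). The same argument works on any Riemannian manifold.

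If \(\Omega\) is a bounded Lipschitz domain, \(d\ge2\), and \(p\ge2d/(d+1)\) is constant, then \(\T=W^{1-1/p,p}(\partial\Omega)\subseteq L^2(\partial\Omega)\). By Theorem~\ref{robin}, all these semigroups are limits of those with boundary conditions
\[
\lambda|\nabla u|^{p-2}\partial_\nu u+u=Mu\qquad\text{on }\partial\Omega.
\]
To include dynamic boundary conditions, take \(X=\overline\Omega\), let \(m\) be Lebesgue measure plus surface measure, and keep \(\E\) and \(K_n\). Then \(X_0=\Omega\) and \(\T=W^{1-1/p,p}(\partial\Omega)\times L^2(\partial\Omega)\).
\end{exmp}

\begin{exmp}
Let \(1<p<\infty\) and
\[
\E(u)=\iint_{X\times X}|u(x)-u(y)|^p\,k(x,y)\dd m(x)\dd m(y)
\]
on its maximal domain, and let \(\E_n\) be the integral over \(K_n\times K_n\). For the regional fractional \(p\)-Laplacian on an open set, \(k(x,y)=|x-y|^{-d-sp}\) with \(0<s<1\), and we take \(K_n\) and \(\psi_n\) as before. On a countable graph with \(k\) symmetric and \(\sum_yk(x,y)m(y)<\infty\) for each \(x\), we take finite sets \(K_n\) and \(\psi_n=1_{K_n}\). In both cases (H1) to (H3) are checked as in Example~\ref{plap}. For graphs, Corollary~\ref{gradient} is the nonlinear counterpart of the boundary representation in \cite{KLSS}.
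\end{exmp}

The hypotheses of \cite{CW,CC} leave out some sandwiched semigroups already on an interval.

\begin{exmp}
Consider the \(p\)-Laplacian on \((0,1)\), so that \(\T=\R^2\), and put
\[
B(s,t)=\big(s-\operatorname{med}(0,s,t),\ t\big),
\]
where \(\operatorname{med}\) is the median. This map is continuous and piecewise linear, with Jacobians
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
Each of them is the identity minus a doubly substochastic matrix. Hence \(I-B\) is a Markov map, and \(B\) is a nonlocal Robin condition. It satisfies \eqref{absorbing}, so its semigroup lies between the Dirichlet and the Neumann semigroup. The last Jacobian is not symmetric, so by Corollary~\ref{gradient} this semigroup is not a gradient flow.
\end{exmp}

The last example shows that neither \(L^1\)-contractivity nor the absence of killing can be dropped from Theorem~\ref{main}.

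\begin{exmp}\label{sharp}
On \(H^1(0,1)\) consider the bilinear form
\[
\mathfrak a(u,\varphi)=\int_0^1u'\varphi'\dd x+\Big(u(0)-\int_0^1u\dd x\Big)\varphi(0).
\]
By the criteria of \cite{Ou}, its semigroup \(S\) is positive and \(L^\infty\)-contractive, and it dominates the Dirichlet heat semigroup. Its orbits solve the heat equation with \(u'(0)=u(0)-\int u\) and \(u'(1)=0\). This is not a relation between trace and normal derivative, since adding a test function with nonzero integral changes neither of them but destroys the condition.

Along nonnegative orbits of \(e^{-t}S_t\) we have \(\frac{\mathrm d}{\mathrm dt}\int u=-u(0)\le0\). So \(e^{-t}S_t\) is a Markov semigroup. For the form with killing \(\E(u)=\frac12\int(|u'|^2+u^2)\) it satisfies (i) and (ii) of Theorem~\ref{main}, but not (iii).
\end{exmp}

\begin{thebibliography}{KLSSW23}

\bibitem[ACD21]{ACD} S. Arora, R. Chill and J.-D. Djida. Domination of semigroups generated by regular forms. Preprint, 2021.

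\bibitem[Akh18]{Ak} K. Akhlil. Locality and domination of semigroups. \emph{Results Math.} 73, 2018.

\bibitem[AW03]{AW} W. Arendt and M. Warma. Dirichlet and Neumann boundary conditions: What is in between? \emph{J. Evol. Equ.} 3:119--135, 2003.

\bibitem[Bar10]{Ba} V. Barbu. \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}. Springer, 2010.

\bibitem[BC91]{BC} Ph. B\'enilan and M. G. Crandall. Completely accretive operators. In \emph{Semigroup Theory and Evolution Equations (Delft, 1989)}, pages 41--75. Dekker, 1991.

\bibitem[Bre73]{Br} H. Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem[CC23]{CC} R. Chill and B. Claus. Domination of nonlinear semigroups generated by regular, local Dirichlet forms. arXiv preprint, November 2023.

\bibitem[CF12]{CF} Z.-Q. Chen and M. Fukushima. \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.

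\bibitem[CG03]{CG} F. Cipriani and G. Grillo. Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces. \emph{J. Reine Angew. Math.} 562:201--235, 2003.

\bibitem[CJT92]{CJT} R. Correa, A. Jofr\'e and L. Thibault. Characterization of lower semicontinuous convex functions. \emph{Proc. Amer. Math. Soc.} 116:67--72, 1992.

\bibitem[Cla23]{Cl} B. Claus. Energy spaces, Dirichlet forms and capacities in a nonlinear setting. \emph{Potential Anal.} 58:159--179, 2023.

\bibitem[CW12]{CW} R. Chill and M. Warma. Dirichlet and Neumann boundary conditions for the \(p\)-Laplace operator: what is in between? \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142:975--1002, 2012.

\bibitem[Fel52]{Fe} W. Feller. The parabolic differential equations and the associated semi-groups of transformations. \emph{Ann. of Math.} 55:468--519, 1952.

\bibitem[Fuk69]{Fu} M. Fukushima. On boundary conditions for multi-dimensional Brownian motions with symmetric resolvent densities. \emph{J. Math. Soc. Japan} 21:58--93, 1969.

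\bibitem[KLSS19]{KLSS} M. Keller, D. Lenz, M. Schmidt and M. Schwarz. Boundary representation of Dirichlet forms on discrete spaces. \emph{J. Math. Pures Appl.} 126, 2019. arXiv:1711.08304.

\bibitem[KLSSW23]{KLSSW} M. Keller, D. Lenz, M. Schmidt, M. Schwarz and M. Wirth. Boundary representations of intermediate forms between a regular Dirichlet form and its active main part. arXiv:2301.01035.

\bibitem[Ouh96]{Ou} E. M. Ouhabaz. Invariance of closed convex sets and domination criteria for semigroups. \emph{Potential Anal.} 5:611--625, 1996.

\bibitem[Phe93]{Ph} R. R. Phelps. \emph{Convex Functions, Monotone Operators and Differentiability}. Lecture Notes in Math. 1364. Springer, second edition, 1993.

\bibitem[Pos14]{Po14} A. Posilicano. Markovian extensions of symmetric second order elliptic differential operators. \emph{Math. Nachr.} 287:1848--1885, 2014.

\bibitem[Pos15]{Po15} A. Posilicano. Nonlinear maximal monotone extensions of symmetric operators. \emph{J. Evol. Equ.} 15, 2015. arXiv:1404.2480.

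\bibitem[Puc25]{Pu} S. Puchert. Nonlinear Beurling--Deny criteria. arXiv:2502.03691.

\bibitem[Sch20]{Sch} M. Schmidt. A note on reflected Dirichlet forms. \emph{Potential Anal.} 52, 2020. arXiv:1711.08746.

\bibitem[Sil74]{Si} M. L. Silverstein. \emph{Symmetric Markov Processes}. Lecture Notes in Math. 426. Springer, 1974.

\bibitem[Wen59]{We} A. D. Wentzell. On boundary conditions for multidimensional diffusion processes. \emph{Theory Probab. Appl.} 4:164--177, 1959.

\end{thebibliography}

\end{document}
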